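\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AP}{\operatorname{AP}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\by}{\mathbf{y}}

\title{Slices and the Pinsker Product Formula for Sofic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hayes proved that the outer Pinsker factor of a product of two strongly sofic actions is the product of their outer Pinsker factors. We give a short proof of this theorem, and of its relative form, directly from the definitions. A single counting argument shows that almost every slice of a zero entropy set in the product has zero entropy.
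\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the Pinsker product formula of Hayes \cite{Hayes}. The Pinsker factor of a probability measure-preserving action of an amenable group is its largest factor of zero entropy. Forming this factor commutes with direct products, as Glasner--Thouvenot--Weiss \cite{GTW} showed for free actions and Danilenko \cite{Danilenko} showed in general.

Sofic entropy, due to Bowen \cite{Bowen} and Kerr--Li \cite{KerrLi}, is the exponential growth rate of the number of finite models, or \emph{microstates}, of an action. It can increase on passing to a factor. This is avoided by counting only those microstates of the factor which come from microstates of the whole action. The resulting \emph{entropy in the presence} originates in work of Kerr \cite{Kerr}, and the largest factor on which it vanishes is the \emph{outer Pinsker factor} (see \cite{HayesMixing}).

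A product of two actions with microstates need not have any, so a product formula requires a hypothesis. Hayes calls an action \emph{strongly sofic} if it has random microstates which converge locally and doubly empirically in the sense of Austin \cite{Austin}. Bernoulli shifts and many algebraic actions have this property. The main theorem of \cite{Hayes} is the following.

\begin{thm}[{\cite[Theorem 1.1]{Hayes}}]\label{T:main}
Fix a sofic approximation of a countable group $G$. Let $G\actson(X,\mu)$ and $G\actson(Y,\nu)$ be strongly sofic actions on Lebesgue probability spaces. Then the outer Pinsker factor of $G\actson(X\times Y,\mu\otimes\nu)$ is the product of the outer Pinsker factors of the two actions.
\end{thm}

We prove it in the most general form given in \cite[Theorem 4.3 and Corollary 4.4]{Hayes}. Here $\Pi(\mu|\cF)$ is the outer Pinsker sigma-algebra relative to $\cF$, and Theorem \ref{T:main} is the case of trivial $\cF$ and $\cG$.

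\begin{thm}\label{T:relative}
Fix a sofic approximation of a countable group $G$. Let $G\actson(X,\cX,\mu)$ and $G\actson(Y,\cY,\nu)$ be measure-preserving actions on Lebesgue probability spaces, and let $\cF\subseteq\cX$ and $\cG\subseteq\cY$ be complete, $G$-invariant sub-sigma-algebras. Suppose that the action on $Y$ is strongly sofic, and that either the action on $X$ is strongly sofic or $\cG=\cY$. Then
\[\Pi(\mu\otimes\nu|\cF\otimes\cG)=\Pi(\mu|\cF)\otimes\Pi(\nu|\cG).\]
\end{thm}

Seward \cite{Seward} proved parallel formulas for Rokhlin entropy. For sofic entropy the only earlier proof we know is that of \cite{Hayes}, which adapts \cite{GTW}. It develops a calculus of relative entropy, including a generator theorem, and shows that relative entropy is unchanged by taking a product with $Y$ and conditioning on $Y$. The commutation theorem for tensor products of von Neumann algebras then splits the Pinsker algebra, provided that the automorphism group of $G\actson Y$ is ergodic. This proviso is removed by passing to $Y^{\Z}$ and back, which requires showing that strong soficity survives products and inverse limits.

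Our proof replaces all of these steps by a direct argument that a zero entropy set $A\subseteq X\times Y$ has zero entropy slices. Let $E\subseteq X$ be a typical slice. Over some set $D\subseteq Y$ of positive measure, $A$ agrees with $E\times D$ up to a relative error $\eps^{2}$. If we pair a microstate $\phi$ of $X$ with a random microstate $\psi$ of $Y$, then the model of $A$ reveals the model of $E$ on the coordinates which $\psi$ sends into $D$. About $n=1/(\eps\nu(D))$ independent choices of $\psi$ reveal nearly every coordinate, with total error $O(\eps)$ however small $D$ is. Thus a model of $E$ is nearly determined by $n$ models of $A$. There are subexponentially many of those, so the size of $n$ does not matter.

Several ingredients come from earlier work. That $(\phi,\psi)$ is usually a microstate of the product is one implication of \cite[Theorem A]{Austin}; we include a proof, by the Cauchy--Schwarz argument familiar from weak mixing. Averaging to find one $\psi$ that suits many $\phi$ is as in \cite[Proposition 3.9]{Hayes}, and the reduction to one factor at a time is as in \cite{Hayes,Seward}. Sets with null boundary are used as in \cite{HayesMixing}, and covering by independent random sets is a standard probabilistic device. What is new here is the recovery of a slice from such a cover. No result of these papers is assumed.

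Section \ref{S:entropy} recalls the relative outer Pinsker algebra. Section \ref{S:lde} recalls strong soficity and constructs the cover. Section \ref{S:product} contains the counting argument and the proof of Theorem \ref{T:relative}.

\section{Relative Sofic Entropy and Outer Pinsker Algebras}\label{S:entropy}

Fix a countable group $G$ and a \emph{sofic approximation} $\sigma_{i}\colon G\to S_{d_{i}}$. Writing $u$ for the uniform probability measure on $[d_{i}]=\{1,\dots,d_{i}\}$, this means that $u(\{j:\sigma_{i}(g)\sigma_{i}(h)(j)=\sigma_{i}(gh)(j)\})\to1$ for all $g,h\in G$, and that $u(\{j:\sigma_{i}(g)(j)=j\})\to0$ for $g\ne1_{G}$. All actions are measure-preserving actions on Lebesgue probability spaces, and all sigma-algebras, including products, are completed. We use the standard bound on Hamming balls: for $J\subseteq[d_{i}]$ and $0<t\leq1/2$,
\begin{equation}\label{E:ball}
|\{J'\subseteq[d_{i}]:u(J\sd J')\leq t\}|\leq e^{H(t)d_{i}},\qquad H(t)=-t\log t-(1-t)\log(1-t).
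\end{equation}

Let $G\actson(X,\cX,\mu)$ be an action. An \emph{observable} is a measurable map $\gamma\colon X\to C$ to a finite set, and $\alpha\vee\beta$ denotes the observable $x\mapsto(\alpha(x),\beta(x))$. We write $\alpha\leq\gamma$ if $\alpha=\rho_{\alpha}\circ\gamma$ almost everywhere for some map $\rho_{\alpha}$, which we then keep fixed. In that case a word $\phi\in C^{d_{i}}$ gives a word
\[\alpha[\phi]=\rho_{\alpha}\circ\phi.\]
If $E\in\cX$ and $\chi_{E}\leq\gamma$, we write $E[\phi]$ for the subset of $[d_{i}]$ whose indicator is $\chi_{E}[\phi]$.

\begin{defn}
For a nonempty finite $F\subseteq G$, define $\gamma^{F}\colon X\to C^{F}$ and $\phi^{F}\colon[d_{i}]\to C^{F}$ by
\[\gamma^{F}(x)(g)=\gamma(g^{-1}x),\qquad\phi^{F}(j)(g)=\phi(\sigma_{i}(g)^{-1}(j)).\]
For $\delta>0$, the set of \emph{microstates} $\AP(\gamma,F,\delta,\sigma_{i})$ consists of the $\phi\in C^{d_{i}}$ with $\|(\phi^{F})_{*}u-(\gamma^{F})_{*}\mu\|<\delta$, where the norm is the $\ell^{1}$-norm.
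\end{defn}

Pushing forward does not increase this norm. In particular, microstates satisfy $\|\phi_{*}u-\gamma_{*}\mu\|<\delta$.

\begin{defn}[{\cite[Section 2]{Hayes}}]
For observables $\gamma\geq\alpha\vee\beta$, let
\[N_{i}(\alpha|\beta:\gamma,F,\delta)=\max_{b}\big|\{\alpha[\phi]:\phi\in\AP(\gamma,F,\delta,\sigma_{i}),\ \beta[\phi]=b\}\big|,\]
where $b$ ranges over words in the alphabet of $\beta$. For a $G$-invariant sub-sigma-algebra $\cF\subseteq\cX$, the \emph{entropy of $\alpha$ relative to $\cF$ in the presence of $\cX$} is
\[h_{\mu}(\alpha|\cF)=\inf_{\beta,\gamma,F,\delta}\ \limsup_{i\to\infty}\frac{1}{d_{i}}\log N_{i}(\alpha|\beta:\gamma,F,\delta).\]
Here $\beta$ is $\cF$-measurable, $\gamma\geq\alpha\vee\beta$, and $\log0=-\infty$. The \emph{outer Pinsker algebra relative to $\cF$} is
\[\Pi(\mu|\cF)=\{E\in\cX:h_{\mu}(\chi_{E}|\cF)\leq0\}.\]
\end{defn}

The next lemma (compare \cite[Corollary 2.11]{Hayes}) says that $\Pi(\mu|\cF)$ is the largest invariant sigma-algebra on which this entropy is at most zero. For trivial $\cF$ it therefore defines the outer Pinsker factor.

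\begin{lem}\label{L:algebra}
The family $\Pi=\Pi(\mu|\cF)$ is a complete, $G$-invariant sigma-algebra containing $\cF$. An observable $\alpha$ is $\Pi$-measurable if and only if $h_{\mu}(\alpha|\cF)\leq0$.
\end{lem}

\begin{proof}
Refining $\beta$ and $\gamma$, enlarging $F$, or shrinking $\delta$ cannot increase $N_{i}$. For fixed $\beta,\gamma,F,\delta$, the number $N_{i}$ is monotone in $\alpha$ and submultiplicative under joins. Hence $h_{\mu}(\cdot|\cF)$ is monotone and subadditive. This shows that $\Pi$ is an algebra and proves the last assertion. Taking $\beta=\chi_{E}$ shows that $\cF\subseteq\Pi$.

Now suppose that $E'\in\Pi$, $g\in G$ and $\mu(E\sd gE')<t\leq1/2$. If $\gamma\geq\chi_{E}\vee\chi_{E'}$, $F\supseteq\{1_{G},g\}$ and $\delta$ is small, then every microstate $\phi$ has $u(\sigma_{i}(1_{G})E[\phi]\sd\sigma_{i}(g)E'[\phi])<t$. By \eqref{E:ball}, each value of $E'[\phi]$ allows at most $e^{H(t)d_{i}}$ values of $E[\phi]$, so $h_{\mu}(\chi_{E}|\cF)\leq H(t)$. Since $H(t)\to0$ as $t\to0$, the algebra $\Pi$ is $G$-invariant and closed under limits in measure. It is thus a complete sigma-algebra.
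\end{proof}

\section{Preliminaries on Strong Soficity}\label{S:lde}

In this section $G$ acts by homeomorphisms on a compact metric space $(Y,\Delta)$, preserving a Borel probability measure $\nu$. Functions are real-valued, and $\nu(f)=\int f\,d\nu$.

\begin{defn}[\cite{Austin,Hayes}]\label{D:lde}
For each $i$ let $\nu_{i}$ be a Borel probability measure on $Y^{d_{i}}$, and let $\by=(y_{j})_{j\in[d_{i}]}$ have law $\nu_{i}$. Then $\nu_{i}$ converges \emph{locally and empirically} to $\nu$ if, for all $f\in C(Y)$ and $g\in G$,
\begin{enumerate}[(a)]
\item $\frac{1}{d_{i}}\sum_{j}|\E f(y_{j})-\nu(f)|\to0$,
\item $\frac{1}{d_{i}}\sum_{j}f(y_{j})\to\nu(f)$ in probability, and
\item $\frac{1}{d_{i}}\sum_{j}\Delta(gy_{j},y_{\sigma_{i}(g)(j)})^{2}\to0$ in probability.\footnote{In \cite{Hayes}, $\Delta$ may be a dynamically generating continuous pseudometric. This gives the same notion. By the triangle inequality and soficity, (c) passes from $\Delta$ to each $\Delta(h\,\cdot,h\,\cdot)$, and so to the compatible metric $\sum_{k}2^{-k}\Delta(h_{k}\,\cdot,h_{k}\,\cdot)$, where $(h_{k})_{k}$ enumerates $G$.}
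\end{enumerate}
It converges \emph{locally and doubly empirically} if $\nu_{i}\otimes\nu_{i}$ converges locally and empirically to $\nu\otimes\nu$ for the diagonal action on $Y\times Y$. An action is \emph{strongly sofic} if it has a compact model $G\actson(Y,\nu)$ which admits a locally and doubly empirically convergent sequence.
\end{defn}

Fix such a sequence $\nu_{i}$ for the rest of the section. Projecting to one factor shows that $\nu_{i}$ itself satisfies (b) and (c). A \emph{continuity set} is a Borel set $D\subseteq Y$ with $\nu(\partial D)=0$. These sets form a $G$-invariant algebra. It contains arbitrarily small balls about every point, so it generates the Borel sets and is dense in the measure algebra. Put $D[\by]=\{j:y_{j}\in D\}$.

\begin{lem}\label{L:random}
For every continuity set $D$ and every $g\in G$, as $i\to\infty$,
\begin{enumerate}[(i)]
\item $\E\,u\big((gD)[\by]\sd\sigma_{i}(g)D[\by]\big)\to0$, and
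\item $\max_{J\subseteq[d_{i}]}\E\,\big|u(J\cap D[\by])-u(J)\nu(D)\big|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The two assertions are the case $f=\chi_{D}$ of
\begin{equation}\label{E:functions}
\E\,\frac{1}{d_{i}}\sum_{j}\big|f(y_{j})-f(g^{-1}y_{\sigma_{i}(g)(j)})\big|\to0,\qquad
\max_{J}\E\,\Big|\frac{1}{d_{i}}\sum_{j\in J}\big(f(y_{j})-\nu(f)\big)\Big|\to0.
\end{equation}
There are continuous $f_{-}\leq\chi_{D}\leq f_{+}$ with $\nu(f_{+}-f_{-})$ arbitrarily small. By (b), replacing $\chi_{D}$ with $f_{-}$ changes each expression in \eqref{E:functions} by at most $2\nu(f_{+}-f_{-})+o(1)$. So we may assume that $f$ is continuous and, subtracting a constant, that $\nu(f)=0$.

The first limit follows from (c) and the uniform continuity of $y\mapsto f(g^{-1}y)$. For the second, let $\by'$ be an independent copy of $\by$ and put $c_{jk}=\E f(y_{j})f(y_{k})$. By Cauchy--Schwarz,
\[\E\Big(\frac{1}{d_{i}}\sum_{j\in J}f(y_{j})\Big)^{2}=\frac{1}{d_{i}^{2}}\sum_{j,k\in J}c_{jk}
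\leq\Big(\frac{1}{d_{i}^{2}}\sum_{j,k\in[d_{i}]}c_{jk}^{2}\Big)^{1/2}
=\bigg(\E\Big(\frac{1}{d_{i}}\sum_{j\in[d_{i}]}f(y_{j})f(y'_{j})\Big)^{2}\bigg)^{1/2}.\]
The right side does not depend on $J$, and it tends to $0$ by (b) for $\nu_{i}\otimes\nu_{i}$.
\end{proof}

Let $G\actson(X,\mu)$ be any action. For observables $\xi$ on $X$ and $\eta$ on $Y$, put $(\xi\otimes\eta)(x,y)=(\xi(x),\eta(y))$. Strong soficity enters the proof only through the following lemma.

\begin{lem}\label{L:cover}
Let $\xi$ be an observable on $X$, let $\eta$ be an observable on $Y$ whose fibers are continuity sets, and let $D$ be a union of fibers of $\eta$. Fix a nonempty finite $F\subseteq G$, numbers $\kappa,\eps>0$, and an integer $n\geq1$ with $(1-\nu(D))^{n}<\eps$. Then for all large $i$ and every nonempty $S\subseteq\AP(\xi,F,\kappa,\sigma_{i})$, there are words $\psi_{1},\dots,\psi_{n}$ and a set $S'\subseteq S$ with $|S'|\geq e^{-\eps}|S|$ such that
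\begin{enumerate}[(i)]
\item $(\phi,\psi_{k})\in\AP(\xi\otimes\eta,F,2\kappa,\sigma_{i})$ for all $\phi\in S'$ and $1\leq k\leq n$, and
\item $u\big(\bigcup_{k}D[\psi_{k}]\big)>1-\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\by^{1},\dots,\by^{n}$ be independent with law $\nu_{i}$, and put $\psi_{k}=\eta\circ\by^{k}$, so that $D[\psi_{k}]=D[\by^{k}]$. By Lemma \ref{L:random}(i) for the fibers of $\eta$, the words $\psi_{k}^{F}$ and $\eta^{F}\circ\by^{k}$ differ on a set whose expected measure tends to $0$. Applying Lemma \ref{L:random}(ii) to the fibers of $\eta^{F}$, with $J$ a fiber of $\phi^{F}$, therefore gives
\[\E\,\big\|((\phi,\psi_{k})^{F})_{*}u-(\phi^{F})_{*}u\otimes(\eta^{F})_{*}\nu\big\|\to0\]
uniformly in $\phi$. For $\phi\in\AP(\xi,F,\kappa,\sigma_{i})$, the product measure in this formula is within $\kappa$ of the law of $(\xi\otimes\eta)^{F}$. So the probability that $\phi$ satisfies (i) tends to $1$, uniformly over such $\phi$.

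Next let $J_{k}=[d_{i}]\setminus\bigcup_{l\leq k}D[\psi_{l}]$. Since $J_{k-1}$ is independent of $\by^{k}$, Lemma \ref{L:random}(ii) gives $\E|u(J_{k})-(1-\nu(D))u(J_{k-1})|\to0$. Hence $u(J_{n})\to(1-\nu(D))^{n}$ in probability, and the probability of (ii) tends to $1$.

Thus for large $i$ and each $\phi\in\AP(\xi,F,\kappa,\sigma_{i})$, with probability at least $e^{-\eps}$ both (ii) holds and $\phi$ satisfies (i). Averaging over $S$, we find one outcome for which this happens for at least $e^{-\eps}|S|$ elements $\phi\in S$.
\end{proof}

\section{Slices and the Product Formula}\label{S:product}

\subsection{Slices of a set of zero entropy}

For $A\subseteq X\times Y$ and $y\in Y$, write $A_{y}=\{x:(x,y)\in A\}$.

\begin{thm}\label{T:slices}
Let $G\actson(X,\cX,\mu)$ be any action, let $\cF\subseteq\cX$ be a $G$-invariant sub-sigma-algebra, and let $G\actson(Y,\cY,\nu)$ be strongly sofic. If $A\in\Pi(\mu\otimes\nu|\cF\otimes\cY)$, then $A_{y}\in\Pi(\mu|\cF)$ for almost every $y$.
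\end{thm}

\begin{proof}
Take $Y$ to be a compact model as in Section \ref{S:lde}. By Fubini's theorem, $y\mapsto A_{y}$ is an almost everywhere defined measurable map into the measure algebra of $X$. This metric space is separable, so almost every $A_{y}$ lies in the support of the image of $\nu$. Fix a set $E$ in that support and $0<\eps\leq1/6$. It suffices to show that
\begin{equation}\label{E:goal}
h_{\mu}(\chi_{E}|\cF)\leq2\eps+H(3\eps).
\end{equation}

\emph{Step 1. A set over which the slices are close to $E$.}
The set $D=\{y:\mu(A_{y}\sd E)<\eps^{2}\}$ has positive measure, so
\begin{equation}\label{E:close}
\int_{D}\mu(A_{y}\sd E)\,d\nu(y)<\eps^{2}\nu(D).
\end{equation}
Since the inequality is strict, we may replace $D$ by a nearby continuity set for which \eqref{E:close} still holds. Put $n=\lceil1/(\eps\nu(D))\rceil$. Then
\begin{equation}\label{E:n}
(1-\nu(D))^{n}\leq e^{-1/\eps}<\eps,\qquad n\eps^{2}\nu(D)\leq2\eps.
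\end{equation}
By the hypothesis on $A$, there are an $\cF\otimes\cY$-measurable observable $\beta$, an observable $\gamma\colon X\times Y\to C$ with $\gamma\geq\chi_{A}\vee\beta$, and $F,\delta$ such that
\begin{equation}\label{E:few}
N_{i}(\chi_{A}|\beta:\gamma,F,\delta)\leq e^{\eps d_{i}/n}\quad\text{for all large }i.
\end{equation}

\emph{Step 2. Approximation by rectangles.}
Finite unions of rectangles whose second side is a continuity set are dense in $\cX\otimes\cY$, and those with first side in $\cF$ are dense in $\cF\otimes\cY$. So, given $\tau>0$, we can write
\[\gamma=\theta\circ(\xi\otimes\eta),\qquad\beta=\theta_{0}\circ(\xi_{0}\otimes\eta)\qquad\text{outside a set of measure less than }\tau.\]
Here $\xi_{0}$ and $\xi$ are observables on $X$, with $\xi_{0}$ being $\cF$-measurable; the fibers of $\eta$ are continuity sets; and $\theta,\theta_{0}$ take values in $C,\rho_{\beta}(C)$ respectively. After refining, $\xi\geq\chi_{E}\vee\xi_{0}$ and $D$ is a union of fibers of $\eta$. We may also assume that
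\begin{equation}\label{E:compatible}
\rho_{\beta}(\theta(s,t))=\theta_{0}(\rho_{\xi_{0}}(s),t)\quad\text{for all letters }s,t.
\end{equation}
Indeed, wherever this fails, redefine $\theta(s,t)$ to make it true. This does not enlarge the exceptional set, since \eqref{E:compatible} already holds at $(\xi(x),\eta(y))$ for almost every $(x,y)$ outside that set.

Let $\gamma'=\theta\circ(\xi\otimes\eta)$, and let $A'$ be the set with indicator $\rho_{\chi_{A}}\circ\gamma'$. Then $(\mu\otimes\nu)(A\sd A')\leq\tau$, and the laws of $\gamma^{F}$ and $(\gamma')^{F}$ are within $2|F|\tau$ of each other. Fix $\tau$ so small that $2|F|\tau<\delta$ and that \eqref{E:close} holds with $A'$ in place of $A$. If $\kappa>0$ is small enough, then for every $i$ and every $(\phi,\psi)\in\AP(\xi\otimes\eta,F,2\kappa,\sigma_{i})$, the word $\omega=\theta\circ(\phi,\psi)$ satisfies
\begin{equation}\label{E:transfer}
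\omega\in\AP(\gamma,F,\delta,\sigma_{i}),\qquad u\big((A[\omega]\sd E[\phi])\cap D[\psi]\big)<\eps^{2}\nu(D).
\end{equation}
This is because $(\omega^{F})_{*}u$ is within $2\kappa$ of the law of $(\gamma')^{F}$, and the measure in \eqref{E:transfer} is within $2\kappa$ of $\int_{D}\mu(A'_{y}\sd E)\,d\nu(y)$. Fix such a $\kappa$.

\emph{Step 3. Counting.}
Let $i$ be large. Let $S\subseteq\AP(\xi,F,\kappa,\sigma_{i})$ be any nonempty set on which $\xi_{0}[\phi]$ is constant and $\phi\mapsto E[\phi]$ is injective. Take $\psi_{1},\dots,\psi_{n}$ and $S'$ from Lemma \ref{L:cover}, and for $\phi\in S'$ put $\omega_{k}=\theta\circ(\phi,\psi_{k})$.

By \eqref{E:transfer}, each $\omega_{k}$ lies in $\AP(\gamma,F,\delta,\sigma_{i})$. By \eqref{E:compatible}, $\beta[\omega_{k}]$ does not depend on $\phi$. So \eqref{E:few} shows that $A[\omega_{k}]$ takes at most $e^{\eps d_{i}/n}$ values as $\phi$ ranges over $S'$. Hence the set
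\[R(\phi)=\bigcup_{k=1}^{n}\big(A[\omega_{k}]\cap D[\psi_{k}]\big)\]
takes at most $e^{\eps d_{i}}$ values. A point of $R(\phi)\sd E[\phi]$ either lies in no $D[\psi_{k}]$, or lies in $(A[\omega_{k}]\sd E[\phi])\cap D[\psi_{k}]$ for some $k$. By Lemma \ref{L:cover}(ii), \eqref{E:transfer} and \eqref{E:n},
\[u(R(\phi)\sd E[\phi])\leq\eps+n\eps^{2}\nu(D)\leq3\eps.\]
The sets $E[\phi]$ are distinct, so \eqref{E:ball} gives
\[|S|\leq e^{\eps}|S'|\leq e^{\eps}\,e^{\eps d_{i}}\,e^{H(3\eps)d_{i}}.\]
As $S$ was arbitrary, the same bound holds for $N_{i}(\chi_{E}|\xi_{0}:\xi,F,\kappa)$. This proves \eqref{E:goal}.
\end{proof}

\subsection{Proof of Theorems \ref{T:main} and \ref{T:relative}}

\begin{proof}
Put $\cP=\Pi(\mu|\cF)$, $\cQ=\Pi(\nu|\cG)$ and $\Pi=\Pi(\mu\otimes\nu|\cF\otimes\cG)$. An observable on $X$ has the same microstates when regarded as an observable on $X\times Y$. Thus $E\times Y\in\Pi$ for $E\in\cP$, and likewise $X\times D\in\Pi$ for $D\in\cQ$. By Lemma \ref{L:algebra}, $\cP\otimes\cQ\subseteq\Pi$.

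Conversely, let $A\in\Pi$. Let $P$ and $Q$ be the conditional expectations onto $\cP$ and $\cQ$, acting on $L^{2}(X,\mu)$ and $L^{2}(Y,\nu)$. Enlarging the conditioning algebra can only lower entropy, so $A\in\Pi(\mu\otimes\nu|\cF\otimes\cY)$. The operator $P\otimes1$ applies $P$ to each slice, so Theorem \ref{T:slices} gives $(P\otimes1)\chi_{A}=\chi_{A}$. We also have $(1\otimes Q)\chi_{A}=\chi_{A}$. If the action on $X$ is strongly sofic, this follows by symmetry, and if $\cG=\cY$, it holds because $Q=1$. Hence $\chi_{A}=(P\otimes Q)\chi_{A}$, which is $\cP\otimes\cQ$-measurable. This proves Theorem \ref{T:relative}, and taking $\cF$ and $\cG$ trivial gives Theorem \ref{T:main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Austin}
T.~Austin, \emph{Additivity properties of sofic entropy and measures on model spaces}, Forum Math. Sigma \textbf{4} (2016), e25.

\bibitem{Bowen}
L.~Bowen, \emph{Measure conjugacy invariants for actions of countable sofic groups}, J. Amer. Math. Soc. \textbf{23} (2010), 217--245.

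\bibitem{Danilenko}
A.~I. Danilenko, \emph{Entropy theory from the orbital point of view}, Monatsh. Math. \textbf{134} (2001), 121--141.

\bibitem{GTW}
E.~Glasner, J.-P. Thouvenot and B.~Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1355--1370.

\bibitem{HayesMixing}
B.~Hayes, \emph{Mixing and spectral gap relative to Pinsker factors for sofic groups}, arXiv:1509.07839.

\bibitem{Hayes}
B.~Hayes, \emph{Relative entropy and the Pinsker product formula for sofic groups}, Groups Geom. Dyn. \textbf{15} (2021), 413--463. Statement numbers refer to arXiv:1605.01747.

\bibitem{Kerr}
D.~Kerr, \emph{Sofic measure entropy via finite partitions}, Groups Geom. Dyn. \textbf{7} (2013), 617--632.

\bibitem{KerrLi}
D.~Kerr and H.~Li, \emph{Entropy and the variational principle for actions of sofic groups}, Invent. Math. \textbf{186} (2011), 501--558.

\bibitem{Seward}
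B.~Seward, \emph{Weak containment and Rokhlin entropy}, arXiv:1602.06680.

\end{thebibliography}

\end{document}
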